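\documentclass[12pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Rotation elements and distinguished bases]{Rotation elements and the distinguished basis of a tropical Lagrangian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hol}{hol}

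\begin{document}

\begin{abstract}
We give a short proof of Chang's theorem on the distinguished basis of the wrapped Floer cohomology ring $HW^0(L_q,L_q)$ of a four-ended tropical Lagrangian surface in $(\bC^*)^2$. We realize each monomial on the mirror curve as the continuation element of an isotopy that rotates the torus fibers, and we compute these elements on the chain level. The proof needs no prior mirror symmetry theorem, and it determines all the constants in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry identifies Floer cohomology rings of Lagrangians with endomorphism rings of coherent sheaves on the mirror. A Floer complex comes with generators, namely intersection points, while a ring of functions has no evident basis. It is therefore natural to ask which functions the generators represent.

For elliptic curves the answer is the classical theta functions, by work of Polishchuk and Zaslow \cite{PZ98}. For projective toric varieties Abouzaid \cite{Abo06} showed that it is the monomials. The theta bases of log Calabi--Yau surfaces and cluster varieties \cite{GHK15,GHKK18} extend this picture.

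Less is known outside the log Calabi--Yau setting. A basic example is the four-punctured sphere
\[
D_q=\{f_q=0\}\subseteq(\bC^*)^2,\qquad f_q=1-z_1-z_2+q^{-1}z_1z_2 .
\]
Its structure sheaf is expected to be mirror to a tropical Lagrangian, of the kind studied by Matessi \cite{Mat21} and Hicks \cite{Hic20}. The calculations in \cite{Hic20} and in the work of Abouzaid and Auroux \cite{AA24} present the ring of functions as a quotient, so they do not single out a basis. Chang \cite{Cha25} found one by taking the Lagrangian to be the hyperk\"ahler rotation $L_q$ of $D_q$. In his model the degree $0$ generators form two families $x^i$ and $y^i$, $i\in\bZ$, which lie on the horizontal and vertical ends of $L_q$.

In this paper, we give a direct proof of his main theorem in the following sharper form. Here $\Lambda$ is the Novikov field, and $Q=T^{-2\pi\log|q|}\xi$, where $\xi$ is the holonomy of the local system on $L_q$.

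\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
For $q\in\bC\setminus\bR$, there is a ring isomorphism
\[
HW^0(L_q,L_q)\cong\Lambda[z_1^{\pm},z_2^{\pm}]/(f_Q),
\]
and the following elements form a basis of $HW^0(L_q,L_q)$.
\begin{itemize}
\item $x^i+y^0$,\quad for $i\neq0$,\quad corresponding to $z_1^i$.
\item $y^i+x^0$,\quad for $i\neq0$,\quad corresponding to $z_2^i$.
\item $x^0+y^0$,\quad corresponding to $1$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{Cha25}, the first two families appear as $x^i+b_iy^0$ and $y^i+a_ix^0$, and for $i>0$ the functions are $z_1^i+B_i$ and $z_2^i+A_i$, with undetermined constants. Theorem~\ref{thm:intro} is that statement with $a_i=b_i=1$ and $A_i=B_i=0$.

The proof in \cite{Cha25} starts from the ring and works back to the generators. It obtains the ring from the theorems of Hanlon \cite{Han19} and Hicks \cite{Hic20}, assuming that mirror symmetry extends to non-exact Lagrangians and takes fiber tori to skyscraper sheaves. It then studies strips, product triangles, and triangles with a side on a fiber torus.

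We go in the other direction. The wrapping Hamiltonian $kH$ has the same time-one map as $kH-2\pi\langle m,p\rangle$, where $m\in\bZ^2$ and $p$ is the moment map. Each $m$ therefore gives a continuation element $Z^m$. These \emph{rotation elements} are closed and satisfy $Z^mZ^{m'}=Z^{m+m'}$ for formal reasons. We show that
\begin{equation}\label{eq:three}
Z^{(i,0)}=x^i+y^0,\qquad Z^{(0,i)}=y^i+x^0,\qquad Z^{(1,1)}=Q(x^1+y^1)
\end{equation}
on the chain level, with only constant disks contributing. The basis and the relation $f_Q=0$ can both be read off from \eqref{eq:three}. No product triangle and no nonconstant disk has to be counted.

Elements attached to Hamiltonian loops go back to Seidel \cite{Sei97}; see Ritter \cite{Rit14} for the noncompact case. Hanlon \cite{Han19} used the related natural transformations to realize the defining sections of toric divisors. From \cite{Cha25} we take the geometric model, the two auxiliary curves in Lemma~\ref{lem:winding}, and the idea of the argument constraint. That idea is to cut a disk by a length--area estimate, locate the cut from the shape of the output corner, and integrate the real part of the holomorphic volume form (compare also \cite{SV19}). We need one such constraint and prove it here. The only results we quote are the standard foundations of Floer theory recalled in Section~\ref{sec:floer}.

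Section~\ref{sec:lag} describes the Lagrangians and the rotating isotopies. Section~\ref{sec:disks} rules out the nonconstant disks. Section~\ref{sec:floer} defines and computes the rotation elements, and Section~\ref{sec:basis} deduces the theorem.

\section{The Tropical Lagrangian and Its Isotopies}\label{sec:lag}

\subsection{The Lagrangian and Its Ends}

Let $X=(\bC^*)^2$ and $\log z_j=p_j+\ii\theta_j$. We use the forms
\[
\omega=dp_1\wedge d\theta_1+dp_2\wedge d\theta_2,\qquad
\Rea\Omega=dp_1\wedge dp_2-d\theta_1\wedge d\theta_2,
\]
where $\Omega=d\log z_1\wedge d\log z_2$. Fix $q\in\bC\setminus\bR$, and set
\[
\hat z_1=e^{p_1-\ii\theta_2},\qquad \hat z_2=e^{p_2+\ii\theta_1},\qquad
L_q=\{f_q(\hat z_1,\hat z_2)=0\}.
\]
Since $d\log\hat z_1\wedge d\log\hat z_2=\Rea\Omega+\ii\omega$, both $\omega$ and $\Rea\Omega$ vanish on $L_q$.

On $L_q$ we have $\hat z_2=q(\hat z_1-1)/(\hat z_1-q)$, so $L_q$ is a sphere with four ends. We label each end by the direction $\alpha\in\{\pm e_1,\pm e_2\}$ in which $p$ tends to infinity, and call it positive or negative accordingly. If $\alpha=\pm e_j$, the superscript $\perp$ denotes the coordinate of a vector other than the $j$th. Along the end, $\langle\alpha,\theta\rangle$ and $p^\perp$ have limits $\vartheta_\alpha$ and $d_\alpha$. Both vanish on the negative ends. On the positive ends, $\vartheta_\alpha=\pm\arg q$ and $d_\alpha=\log|q|$. We use the holomorphic coordinates
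\[
w=r+\ii\vartheta=\langle\alpha,\log z\rangle-\ii\vartheta_\alpha,\qquad
w^\perp=s+\ii\phi=\log z^\perp-d_\alpha .
\]
The \emph{graph} of a function $G(r,\phi)$ is the Lagrangian
\[
\{\vartheta\equiv-\partial_rG \pmod{2\pi},\quad s=\partial_\phi G\}.
\]
The end $\alpha$ of $L_q$ is the graph of a function $g_\alpha$ which is $O(e^{-r})$ together with its derivatives. Indeed, it is the graph of a closed $1$-form with this decay, and the decay forces its period to vanish.

Let $\gamma_\alpha$ be the loop around the end $\alpha$ along which $\phi$ increases. These loops generate $H_1(L_q)\cong\bZ^3$, with the relation $\gamma_{e_1}-\gamma_{-e_1}=\gamma_{e_2}-\gamma_{-e_2}$.

\begin{notation}\label{not:brane}
We grade $L_q$ by its constant phase. We give it the rank one local system with holonomy $1$ around the negative ends and unitary holonomy $\xi\in\Lambda$ along $-\gamma_{e_1}$ and $-\gamma_{e_2}$. We choose the spin structure which on every end is induced by the frame $(\partial_r,\partial_\phi)$; it exists because the Euler characteristic of $L_q$ is even. Finally, we put $Q_\alpha=1$ on the negative ends and $Q_\alpha=Q=T^{-2\pi\log|q|}\xi$ on the positive ends.
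\end{notation}

\subsection{Wrapping and Generators}

We use the perturbations of \cite[Section 2.3]{Cha25}. Fix a unit vector $\tau\in\bR^2$ with positive entries, and for each end fix a generic angle. The precise condition is
\begin{equation}\label{eq:generic}
\varphi_\alpha\notin\bQ\pi+\bQ\arg q .
\end{equation}
Let $k\ge1$ be an integer, and let $R$ be large in terms of all these data. Constants $C$ and $O(\cdot)$ terms may depend on the same data, but not on $R$ or on the holomorphic map under consideration. We write
\[
\delta=k\tau/R,\qquad \delta_\alpha=\langle\delta,\alpha\rangle .
\]

Let $\chi$ be a smooth step function which increases from $0$ to $1$ on $[0,1]$. For a collection $\mu=(\mu_\alpha)$ of small functions on the circle, let $L[\mu]$ be obtained from $L_q$ by replacing each $g_\alpha$ with
\[
\bigl(1-\chi(r/R-1)\bigr)g_\alpha+\chi(r/R-2)\,\mu_\alpha(\phi).
\]
We take $\mu_\alpha(\phi)=-R^{-3}\sin(\phi-\varphi_\alpha)$, with the phase chosen to put the degree $0$ generators near $\varphi_\alpha$.

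The wrapping Hamiltonian is a convex function $H=H_1(p_1)+H_2(p_2)$ which equals $\langle\tau,p\rangle/R$ when $|p_1|,|p_2|\le R^2+3R$. On the end $\alpha$ it has the form $h_\alpha(r)+\tau^\perp p^\perp/R$. We require that $h_\alpha''>0$ for $R^2+3R<r<R^2+4R$, and that $h'_\alpha$ is a constant in $(2\pi,2\pi+3/R]$ beyond this interval. For a function $K(p)$, write $\psi_K(p,\theta)=(p,\theta-\nabla K(p))$. Set
\[
L^0=L[\mu],\qquad L^k=\psi_{kH}(L^0).
\]

\begin{proposition}\label{prop:gens}
The complex $CF^\bullet(L^0,L^k)$ lies in degrees $0$ and $1$. Its degree $0$ generators are the points $x_\alpha^j$ on the end $\alpha$ given by
\[
kh_\alpha'(r)=2\pi j,\qquad \phi=\varphi_\alpha-\delta^\perp/2 .
\]
Here $1\le j\le k$ on a positive end and $0\le j\le k$ on a negative end. Every other generator lies either in a compact set independent of $R$, or at one of these values of $r$.
\end{proposition}

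\begin{proof}
For $r\ge3R$, the Lagrangian $L^k$ is the graph of $kh_\alpha(r)+\mu_\alpha(\phi+\delta^\perp)$. The slope $kh_\alpha'$ increases from $\delta_\alpha$ to slightly more than $2\pi k$. The function $\mu_\alpha(\phi+\delta^\perp)-\mu_\alpha(\phi)$ has one minimum, at the stated angle, and one maximum. So each admissible $j$ gives one generator of degree $0$ and one of degree $1$. For $R\le r\le3R$ there are no intersections, since the values of $\vartheta$ differ by $\delta_\alpha+O(R^{-3})$.

In the remaining region, $L^0$ and $L^k$ are distinct irreducible curves of bidegree $(1,1)$ in $(\hat z_1,\hat z_2)$, so they meet at most twice. The harmonic function $\langle\tau,p\rangle$ on $L_q$ has its critical points at the roots of $\tau_1(\hat z_1-1)(\hat z_1-q)+\tau_2(1-q)\hat z_1$. A double root would force $\tau_2/\tau_1=(1\pm\sqrt q)/(1\mp\sqrt q)$, which is not real. Hence there are two nondegenerate saddles, and they account for both intersections.
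\end{proof}

We call $j$ the \emph{index} of either generator at $kh_\alpha'(r)=2\pi j$. We abbreviate $x^i=x_{e_1}^i$ and $y^i=x_{e_2}^i$ for $i>0$, and $x^i=x_{-e_1}^{-i}$ and $y^i=x_{-e_2}^{-i}$ for $i\le0$.

\subsection{Rotating Isotopies}

For $m\in\bZ^2$ with $|m_1|,|m_2|\le k$, let
\[
K_m=kH-2\pi\langle m,p\rangle .
\]
Since $\psi_{K_m}=\psi_{kH}$, the isotopy $\psi_{tK_m}(L^0)$ runs from $L^0$ to $L^k$ for every $m$. We modify it slightly, so that the circle factor of each end moves linearly.

\begin{definition}
For $0\le t\le1$, put
\[
\bar\mu_\alpha^t(\phi)=(1-t)\mu_\alpha(\phi)+t\mu_\alpha(\phi+\delta^\perp),\qquad
\mu^t_\alpha(\phi)=\bar\mu^t_\alpha(\phi-t\delta^\perp+2\pi tm^\perp).
\]
The \emph{rotating isotopy of type $m$} is $L_{m,t}=\psi_{tK_m}(L[\mu^t])$.
\end{definition}

We have $\mu^0=\mu^1=\mu$, so the endpoints are still $L^0$ and $L^k$. On the part $r\ge3R$ of the end $\alpha$, writing $n=\langle m,\alpha\rangle$, the Lagrangian $L_{m,t}$ is given by
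\begin{equation}\label{eq:end}
\vartheta\equiv-t\bigl(kh_\alpha'(r)-2\pi n\bigr),\qquad s=(\bar\mu_\alpha^t)'(\phi).
\end{equation}
The circles in the second equation all pass through the point $w^\perp(x_\alpha^j)$, which does not depend on $j$. In particular, if the generator $x_\alpha^n$ exists, it lies on $L_{m,t}$ for every $t$.

\section{Holomorphic Disks with Rotating Boundary}\label{sec:disks}

In this section, we show that the disks relevant to \eqref{eq:three} are constant. All maps are holomorphic for the standard complex structure.

\begin{notation}
Let $D$ be the closed unit disk, with coordinate $\zeta$. We consider two kinds of finite energy holomorphic maps $u:D\to X$, both with an \emph{output} $u(1)\in L^0\cap L^k$.
\begin{itemize}
\item A \emph{disk of type $m$} satisfies $u(e^{2\pi\ii t})\in L_{m,t}$ for $0<t<1$.
\item A \emph{strip} has an \emph{input} $u(-1)\in L^0\cap L^k$, and maps the upper and lower boundary arcs to $L^0$ and $L^k$.
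\end{itemize}
For a strip we set $m=0$, with $t=0$ on the upper arc and $t=1$ on the lower arc, so that the boundary lies on $L_{m,t}$ in both cases. For $c\in\bR^2$, we write $\zeta^{-c}u=(\zeta^{-c_1}u_1,\zeta^{-c_2}u_2)$.
\end{notation}

\subsection{Area of Disks}

Following \cite[Section 5.1]{Cha25}, consider the functions $\sigma_1=z_1-z_2$ and $\sigma_2=z_1z_2-q$. Let $Y\subseteq X$ be the set where neither vanishes.

\begin{lemma}\label{lem:winding}
The Lagrangian $L_q$ lies in $Y$. For each $B\ge0$, there are only finitely many classes in $H_1(L_q)$ along which $z_1,z_2$ have winding numbers in $[-B,B]$ and $\sigma_1,\sigma_2$ have winding numbers at least $-B$. For $B=0$, the only such class is zero.
\end{lemma}

\begin{proof}
If $\sigma_1=0$, then $\hat z_2=\overline{\hat z_1}$, and $f_q(\hat z_1,\hat z_2)=1-2\Rea\hat z_1+q^{-1}|\hat z_1|^2$. If $\sigma_2=0$, then $\overline{\hat z_1}\hat z_2=q$, and $\overline{\hat z_1}f_q(\hat z_1,\hat z_2)=2\Rea\hat z_1-|\hat z_1|^2-q$. Neither expression is real, so $L_q\subseteq Y$.

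The winding numbers of $(z_1,z_2,\sigma_1,\sigma_2)$ along $\gamma_{-e_1},\gamma_{e_1},\gamma_{-e_2},\gamma_{e_2}$ are
\[
(0,1,1,0),\quad(0,1,0,1),\quad(1,0,1,0),\quad(1,0,0,1).
\]
They identify $H_1(L_q)$ with the lattice $\{n_1+n_2=n_3+n_4\}\subseteq\bZ^4$, and the remaining claims follow.
\end{proof}

The regions $\{|s|\le1\}$ also lie in $Y$ for large $r$. Hence all the Lagrangians $\psi_{tkH}(L[\mu^t])$ lie in $Y$. By the argument principle and the case $B=0$, a holomorphic disk with boundary on any one of them has null-homologous boundary. It therefore has zero area and is constant. The same holds for their translates, which include every $L_{m,t}$.

\begin{lemma}[Area Bound]\label{lem:area}
Every strip or disk of type $m$ lies in $\{|p_1|,|p_2|\le R^2+4R\}$. For $S\ge3R$ and $j=1,2$, it satisfies
\[
\int_{\{|p_j\circ u|\le S\}}u^*(dp_j\wedge d\theta_j)\le CS .
\]
In particular, its area is at most $CR^2$.
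\end{lemma}

\begin{proof}
Suppose that the harmonic function $r\circ u$ has a maximum greater than $R^2+4R$. It is attained on the boundary, away from the punctures. By the Hopf lemma and the Cauchy--Riemann equations, $\vartheta\circ u$ has positive counterclockwise derivative there. This contradicts \eqref{eq:end}, since $kh'_\alpha>2\pi n$ in this region.

Each $L_{m,t}$ is parametrized by $L_q$. In these parametrizations, $u|_{\partial D}$ becomes a loop $\gamma$ in $L_q$, once a short arc is inserted at each puncture. The loop $\zeta^{-m}u|_{\partial D}$ lies on the Lagrangians $\psi_{tkH}(L[\mu^t])$. It is homologous in $Y$ to $\gamma$ together with at most $2k$ of the $\vartheta$-circles on the ends. Along it, $z_j$ winds $-m_j$ times, and $\sigma_j$ winds at least $-|m_1|-|m_2|$ times by the argument principle. By Lemma~\ref{lem:winding}, $[\gamma]$ lies in a finite set independent of $R$.

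Choose a smooth nondecreasing function $P$ with $P(p)=p$ for $|p|\le S$ and $|P|\le2S$. Let $\lambda=\sum_jP(p_j)\,d\theta_j$. Both summands of $u^*d\lambda$ are nonnegative, so it suffices to bound $\int_{\partial D}u^*\lambda$. On $L[\mu^t]$, the angle $\theta_j$ is constant wherever $|p_j|\ge S$. So $\lambda$ restricts there to the closed form $\sum_jp_j\,d\theta_j$. The $L[\mu^t]$ are exact deformations of $L_q$ of size $O(R^{-3})$, and $[\gamma]$ is bounded. Hence the integral of $\lambda$ along the path $\psi_{tK_m}^{-1}(u|_{\partial D})$ is $O(1)$.

Write $\nabla K_m=(\kappa_1(p_1),\kappa_2(p_2))$. Applying $\psi_{tK_m}$ subtracts from this integral the integrals of
\[
P(p_j)\,d(t\kappa_j)=d(tB_j)+(P\kappa_j-B_j)\,dt,\qquad B_j(p)=\int_0^pP\kappa_j' .
\]
Each $\kappa_j$ is bounded and monotone, so $B_j$ and $P\kappa_j$ are $O(S)$.
\end{proof}

\subsection{The Argument Constraint}

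The following theorem is the geometric input of the paper.

\begin{theorem}[Argument Constraint]\label{thm:arg}
For sufficiently large $R$, the following holds for every map $u$ whose output is a degree $0$ generator $x_\alpha^j$.
\begin{enumerate}
\item If $u$ is a strip, then it is constant.
\item If $u$ is a disk of type $m$ and $n=\langle m,\alpha\rangle$, then $j\le n$. If $j=n$, then $u$ is constant. If $m^\perp=0$, then $j=n$.
\end{enumerate}
\end{theorem}

The first step is to trade the motion of the boundary for a pole at the center of the disk. Set
\[
v=\zeta^{-c}u,\qquad c=m-\delta/2\pi\ \text{ for a disk},\qquad c=0\ \text{ for a strip}.
\]
The map $v$ may be multivalued, but $p\circ v$ and $v^*d\theta$ are single-valued on $D\setminus\{0\}$. On the boundary of a disk, we use the branch with $\arg\zeta=2\pi t$. Then $v$ has boundary on
\begin{equation}\label{eq:untwist}
\psi_{tW}(L[\mu^t]),\qquad W=kH-\langle\delta,p\rangle .
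\end{equation}
The same holds for a strip, up to the translation of $\theta$ by $\delta$ on the lower arc. The function $W$ vanishes for $|p_1|,|p_2|\le R^2+3R$, so the rotation has disappeared there.

We say that $u$ has a \emph{source of index $n$} on the end $\alpha$ in the following cases.
\begin{itemize}
\item $u$ is a disk, $n=\langle m,\alpha\rangle$, and $\langle c,\alpha\rangle>0$. The source is the point $\zeta=0$, where $r\circ v=+\infty$.
\item $u$ is a strip whose input has index $n$ on this end. The source is $\zeta=-1$.
\end{itemize}
A \emph{level} is a number $\ell\in(3R,R^2)$ which is a regular value of $r\circ v$ and of its restriction to $\partial D$.

\begin{lemma}\label{lem:levels}
Let $\alpha$ be any end and $\ell$ a level. If $U=\{r\circ v>\ell\}$ is nonempty, then it is connected and contains a source on $\alpha$. If the output has index $j$ on $\alpha$ and the source has index $n$, then
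\begin{equation}\label{eq:width}
\int_{\{r\circ v=\ell\}}|v^*d\vartheta|=2\pi(n-j),
\end{equation}
and the level set consists of arcs with endpoints on $\partial D$.
\end{lemma}

\begin{proof}
Let $U'$ be a component of $U$, and integrate the closed form $v^*d\vartheta$ over $\partial U'$. If $0\in U'$, the total is $-2\pi\langle c,\alpha\rangle=-(2\pi n-\delta_\alpha)$; otherwise it is zero. On the level curves, oriented as the boundary of $U'$, the form is strictly negative. On the arcs of $\partial D$ it equals $-d\bigl(t(kh_\alpha'-\delta_\alpha)\bigr)$, by \eqref{eq:untwist}. The function $kh'_\alpha-\delta_\alpha$ vanishes at $r=\ell$, and equals $2\pi j-\delta_\alpha>0$ at a generator of index $j$. Therefore
\[
\int_{\partial U'\cap\{r\circ v=\ell\}}|v^*d\vartheta|
=\epsilon_{\mathrm{source}}(2\pi n-\delta_\alpha)-\epsilon_{\mathrm{output}}(2\pi j-\delta_\alpha),
\]
where each $\epsilon$ is $1$ if $U'$ contains the corresponding point and $0$ otherwise.

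If $U'$ contained no source, it would have no level curve in its boundary. It would then be all of $D$, and so would contain a source after all. Hence $U$ is connected, and \eqref{eq:width} follows. By the maximum principle, a closed level curve must surround $0$ in a disk of type $m$. It would then separate the source from the output, which is impossible.
\end{proof}

We call the arcs in Lemma~\ref{lem:levels} \emph{cuts}. The next lemma is where the degree of the output is used.

\begin{lemma}\label{lem:corner}
Let $U$ be as above and contain the output; the case $U=D$ is allowed. Let $F:\overline U\to\bC$ be continuous, smooth away from the punctures, and holomorphic in the interior, with $F(1)=0$. Suppose that
\[
\Ima F=-b\Rea F\quad\text{on }\overline U\cap\partial D,
\]
where $b$ is bounded and has limits $b_0<b_1$ at the output, from the sides $t=0$ and $t=1$ respectively. Then either $F\equiv0$, or $\Rea F$ vanishes somewhere on a cut.
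\end{lemma}

\begin{proof}
Suppose that neither holds. Then $F$ takes no nonzero imaginary value on $\partial U$. By the open mapping theorem it takes none at all, since one of largest modulus would be attained on $\partial U$. By openness again, $\Rea F$ has no zero in the interior, and we may assume that $\Rea F>0$ there.

At a zero of $F$ on $\partial D$ other than a puncture, $\Rea F$ has a minimum and $|\Ima F|\le|b|\Rea F$. This gives $F'=0$, contrary to the Hopf lemma. So $\arg F\in(-\pi/2,\pi/2)$ is defined near the output, and has boundary values $-\arctan b$. Take half-plane coordinates $\varrho e^{\ii\beta}$, $0\le\beta\le\pi$, centered at the output. The Cauchy--Riemann equations give
\[
\varrho\frac{d}{d\varrho}\int_0^\pi\log|F|\,d\beta
=\Bigl[\arg F\Bigr]_{\beta=0}^{\beta=\pi}
\longrightarrow\arctan b_0-\arctan b_1<0
\]
as $\varrho\to0$. The integral therefore tends to $+\infty$, which contradicts $F(1)=0$.
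\end{proof}

We also need the periods of $\Rea\Omega$.

\begin{lemma}\label{lem:period}
There is an additive map $I$ from $1$-cycles in $X$ to $\bR/4\pi^2\bZ$ with the following properties.
\begin{enumerate}
\item $I(\partial S)=\int_S\Rea\Omega$ for every $2$-chain $S$.
\item $I(O)=\pm2\pi\theta_j$ if $O$ is a circle on which $p$ and $\theta_j$ are constant.
\item On $L_q$, the map $I$ factors through $H_1(L_q)$ and has values in $2\pi\bZ\arg q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle differs from a unique combination of the two coordinate circles through $(1,1)$ by a boundary $\partial S$. Define its value to be $\int_S\Rea\Omega$. This is well defined because $\Rea\Omega$ has period $\pm4\pi^2$ on the generator of $H_2(X)$. Properties (1) and (2) are immediate. For (3), recall that $\Rea\Omega$ vanishes on $L_q$. Pushing $\gamma_\alpha$ to infinity and using (2) gives $I(\gamma_\alpha)=\pm2\pi\vartheta_\alpha$.
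\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arg}]
Write $x=x_\alpha^j$ for the output. By Lemma~\ref{lem:levels}, there is a source on $\alpha$ of index $n\ge j$. Lift $w\circ u$ and $w^\perp\circ u$ to functions on $D$, with $\phi=\varphi_\alpha-\delta^\perp/2$ at the output. At every level, Lemma~\ref{lem:corner} applies to
\[
F=-\ii\bigl(w^\perp\circ u-w^\perp(x)\bigr).
\]
Indeed, the circles in \eqref{eq:end} all pass through $w^\perp(x)$, and the inequality $b_0<b_1$ says that $x$ is a nondegenerate minimum of $\bar\mu_\alpha^1-\bar\mu_\alpha^0$.

If $n=j$, there are no cuts, so $U=D$ and $F\equiv0$. By \eqref{eq:end}, the lemma now also applies to $w\circ u-w(x)$, with $b_0=0$ and $b_1=kh_\alpha''>0$. Thus $u$ is constant.

It remains to exclude $n>j$ when $u$ is a strip or $m^\perp=0$. In these cases $c^\perp=O(R^{-1})$. For a strip, all terms involving $\log\zeta$ below are to be omitted.

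\smallskip
\noindent\emph{Step 1: a short cut near $\varphi_\alpha$.}
For a disk we have $\langle c,\alpha\rangle\ge1/2$, and $r\circ u\ge-2R^2$ by Lemma~\ref{lem:area}. So $\bigl|\log|\zeta|\bigr|\le6R^2$ on $\{r\circ v\le R^2\}$, and
\begin{equation}\label{eq:log}
\int_{\{r\circ v\le R^2\}}|d\log\zeta|^2\le CR^2 .
\end{equation}
Let $E=\{|p^\perp\circ u|\le3R\}$, and consider the length
\[
N(\ell)=\int_{\{r\circ v=\ell\}\cap E}|d(w^\perp\circ u)|+|c^\perp|\int_{\{r\circ v=\ell\}}|d\log\zeta| .
\]
Apply the Cauchy--Schwarz inequality on each level set, with respect to the measure \eqref{eq:width}, and then integrate in $\ell$. This gives
\[
\int_{3R}^{R^2}N(\ell)^2\,d\ell\le C\int_E|d(w^\perp\circ u)|^2+C|c^\perp|^2\int_{\{r\circ v\le R^2\}}|d\log\zeta|^2\le CR,
\]
by \eqref{eq:log} and Lemma~\ref{lem:area} with $S=3R$. Choose a level with $N(\ell)\le CR^{-1/2}$. The cuts start on $\partial D$, where $|s|\le R^{-3}$, so they are too short to leave $E$.

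There is at least one cut, since $n>j$. By Lemma~\ref{lem:corner}, some cut $\Gamma$ contains a point where $\phi\circ u=\phi(x)$. As $U$ is connected, $\Gamma$ separates off a disk $V$ which is disjoint from $U$. The boundary of $V$ consists of $\Gamma$ and an arc $A\subseteq\partial D$ with no puncture. On $V$, use the branch of $v$ which extends the one on $A$. If $u$ is a strip and $A$ lies in the lower arc, translate $v$ by $\delta$. Then $v(A)$ lies on the Lagrangians \eqref{eq:untwist}.

At the endpoints of $\Gamma$, the functions $w^\perp\circ v$ and $w^\perp\circ u$ differ by $O(R^{-1})$. So $v(\Gamma)$ is a path of bounded length within distance $CR^{-1/2}$ of the circle
\[
O=\{r=\ell,\ s=0,\ \phi=\varphi_\alpha\}.
\]
Along it $\vartheta$ is strictly monotone, and $\vartheta\equiv0$ at both endpoints. By \eqref{eq:width}, it goes around $O$ exactly $\nu$ times, for some $1\le\nu\le k$.

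\smallskip
\noindent\emph{Step 2: moving the boundary onto $L_q$.}
For any other end, the superlevel set in Lemma~\ref{lem:levels} misses $\Gamma$. It is either empty, or connected and contains a source, which lies outside $V$. So it misses $V$. Hence $W=0$ along $v(A)$, and $v(A)$ lies on the Lagrangians $L[\mu^t]$.

Translating in the $(\vartheta,s)$ directions on each end, with a cutoff in $s$, gives maps $\Phi_t:X\to X$ that take $L[\mu^t]$ to $L_q$. They differ from the identity by $O(R^{-3})$ in $C^1$, including the derivative in $t$. Extend $t$ from $A$ to $V$ by truncating $(\arg\zeta)/2\pi$ to $[0,1]$, or as a constant for a strip. Set $v'=\Phi_t(v)$ on $V$. Since $v$ is holomorphic, $v^*\Rea\Omega=0$. By Lemma~\ref{lem:area} and \eqref{eq:log},
\begin{equation}\label{eq:small}
\Bigl|\int_V(v')^*\Rea\Omega\Bigr|\le CR^{-3}\int_V\bigl(|du|^2+|d\log\zeta|^2\bigr)\le CR^{-1}.
\end{equation}

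\smallskip
\noindent\emph{Step 3: comparing periods.}
Join the endpoints of $v'(\Gamma)$ by a short arc in $L_q$. This splits the cycle $v'(\partial V)$ into a loop $A'$ in $L_q$ and a loop $\Gamma'$. The loop $\Gamma'$ is homotopic to $\pm\nu O$ through an annulus in $Y$ of area $O(R^{-1/2})$. By Lemma~\ref{lem:period} and \eqref{eq:small},
\begin{equation}\label{eq:final}
I(A')\pm2\pi\nu\varphi_\alpha\equiv O(R^{-1/2})\pmod{4\pi^2}.
\end{equation}
The boundary of the holomorphic disk $v|_V$ is homologous in $Y$ to $A'\pm\nu O$. By the argument principle and Lemma~\ref{lem:winding}, $[A']$ lies in a finite set independent of $R$. So the left side of \eqref{eq:final} takes finitely many values, independent of $R$. Each belongs to $2\pi(\bZ\arg q\pm\nu\varphi_\alpha)$ with $\nu\ge1$, and is nonzero modulo $4\pi^2$ by \eqref{eq:generic}. This is a contradiction for large $R$.
\end{proof}

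\section{Floer Theory and Rotation Elements}\label{sec:floer}

\subsection{Continuation Elements}

We use the standard construction of Lagrangian Floer theory over $\Lambda$, with domain-dependent almost complex structures \cite{Sei08}. We require these to be standard outside a fixed compact set and near $X\setminus Y$. When the boundary condition is rotated, we rotate $X\setminus Y$ with it. For disks of type $m$, this means that the structure is standard near the locus $\zeta^{-m}z\notin Y$ and near $\zeta=0$.

These loci avoid the boundary conditions, so transversality can be achieved. The maximum principle and the argument principle still apply. Hence there is no disk bubbling, and the $C^0$ and total area bounds of Lemma~\ref{lem:area} persist. We work with regular structures sufficiently close to the standard one, which need not be regular itself.

Let $L_t$ be an exact isotopy of branes, generated by functions $\mathcal K_t$ on $L_t$, along which the slope $\partial_rG$ at infinity does not decrease on any end. Its \emph{continuation element} in $HF^0(L_0,L_1)$ counts rigid disks with one output and with boundary on $L_t$. The weight of a disk is
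\begin{equation}\label{eq:weight}
\pm T^{E(u)}\hol(\partial u),\qquad E(u)=\int_Du^*\omega+\int_0^1\mathcal K_t\bigl(u(e^{2\pi\ii t})\bigr)\,dt .
\end{equation}
We use the following standard properties, which follow from the usual cobordism and gluing arguments. See \cite[(8k), (10c)]{Sei08} for the general theory, and \cite[Section 3]{AA24} and \cite[Section 4.2]{Han19} for Lagrangians with such ends.
\begin{enumerate}
\item[(F1)] Exact deformations of a pair, in which no intersection point escapes to infinity, induce isomorphisms on Floer cohomology. Continuation elements are preserved by these isomorphisms when the isotopy is deformed along with its endpoints. In particular, they are invariant under homotopies of the isotopy.
\item[(F2)] The continuation element of a concatenation is the product of the continuation elements.
\item[(F3)] For an ambient flow $\psi_t$, let $Z_L$ be the continuation element of $\psi_t(L)$. Then $Z_L\cdot e=\psi_1(e)\cdot Z_{L'}$ for $e\in HF^\bullet(L',L)$.
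\end{enumerate}
The isotopy is often taken to be constant near the puncture, whereas ours has constant speed. Our boundary conditions converge exponentially in a strip-like end, so the analysis is unchanged, and the two choices are homotopic.

The continuation elements of the flow of $H$ are the quasi-units. The wrapped Floer cohomology of \cite[Section 4]{Cha25} is the direct limit under multiplication by quasi-units,
\[
HW^\bullet(L_q,L_q)=\varinjlim_k HF^\bullet(L^0,L^k).
\]
Here $R$ grows with $k$, and different large values of $R$ are identified by (F1). To multiply two classes, one moves one of them along the flow and counts triangles.

\begin{definition}
The \emph{rotation element} $Z^m\in CF^0(L^0,L^k)$ is the cocycle that counts disks of type $m$, that is, the continuation element of $L_{m,t}$.
\end{definition}

\begin{proposition}\label{prop:mult}
The $Z^m$ define classes in $HW^0(L_q,L_q)$ that are independent of $k$ and $R$. They satisfy $Z^0=1$ and $Z^mZ^{m'}=Z^{m+m'}$.
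\end{proposition}

\begin{proof}
The loop $\mu^t$ contracts linearly, so $Z^m$ is the continuation element of the flow of $K_m$. Consider the flow of $kH-2\pi\langle m,p\rangle$ followed by that of $k'H-2\pi\langle m',p\rangle$. Flows of functions of $p$ commute. So this path is homotopic to the flow of the sum, through time-dependent functions of $p$ with the same time integral and nonnegative slopes at infinity. By (F1) and (F2), the product is $Z^{m+m'}$. Since $Z^0$ is the quasi-unit, the case $m'=0$ gives independence of $k$. Independence of $R$ follows from (F1).
\end{proof}

\subsection{Rotation Elements on the Chain Level}

The constant map at $x_\alpha^j$ is a disk of type $j\alpha$, by \eqref{eq:end}. From now on, $x_\alpha^j$ denotes the intersection point multiplied by the weight \eqref{eq:weight} of this disk. This is the rescaling by action used in \cite[Section 4.2]{Cha25}. It also fixes the sign of the generator and the identification of local systems.

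\begin{proposition}\label{prop:coeff}
Let $n=\langle m,\alpha\rangle$. The coefficient of $x_\alpha^j$ in $Z^m$ is
\begin{itemize}
\item $0$,\quad if $j>n$;
\item $Q_\alpha^{\,m^\perp}$,\quad if $j=n$;
\item $0$,\quad if $j<n$ and $m^\perp=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let the almost complex structures tend to the standard one, and take a sequence of disks of type $m$ with output $x_\alpha^j$. By Gromov compactness, a subsequence converges to a holomorphic disk of type $m$ followed by a chain of nonconstant strips. The last strip would have output $x_\alpha^j$, so the chain is empty by Theorem~\ref{thm:arg}(1). By Theorem~\ref{thm:arg}(2), no such sequence exists in the first and third cases, and in the second case the limit is constant.

The constant disk has index $0$. Its linearized equation splits into two scalar problems, each with trivial kernel by Lemma~\ref{lem:corner} with $U=D$. So it is regular, and it persists as the unique solution.

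It remains to compare its weight for $m$ with its weight for $n\alpha$. By \eqref{eq:end}, the two isotopies agree on this end as families of submanifolds. Their generating function there is
\[
kh_\alpha(r)-2\pi nr+\bar\mu_\alpha^1(\phi)-\bar\mu_\alpha^0(\phi)+(\delta^\perp-2\pi m^\perp)d_\alpha,
\]
so the powers of $T$ differ by the factor $T^{-2\pi m^\perp d_\alpha}$. The paths traced in $L_q$ by the boundary differ by $-m^\perp\gamma_\alpha$. This loop contributes the holonomy $\xi^{m^\perp}$ on a positive end, and $1$ on a negative end. It contributes no sign, because the spin structure comes from the rotation-invariant frame $(\partial_r,\partial_\phi)$. The ratio of the weights is therefore $Q_\alpha^{\,m^\perp}$.
\end{proof}

\section{The Distinguished Basis and the Mirror Curve}\label{sec:basis}

\subsection{Basis of \texorpdfstring{$HW^0$}{HW0}}

We need only an upper bound for the Floer cohomology, and a count of intersection points provides it.

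\begin{lemma}\label{lem:upper}
The dimension of $HF^0(L^0,L^k)$ is at most $4k+1$.
\end{lemma}

\begin{proof}
Take a Weinstein neighborhood of $L^0$, given on the ends by the coordinates $(w,w^\perp)$ and extended there in the $\vartheta$ direction. Then $L^k$ is the graph of a function $G$ on $L^0$, whose differential is small where $|p_1|,|p_2|\le R^2+3R$.

On this compact part, replace $G$ by a Morse function with small differential that increases outward along each end. Since $L^0$ is connected, we can choose it to have exactly one local minimum. On each wrapping interval, keep the same dependence on $\phi$, and let the slope in $r$ increase from its small positive value to the final slope of $G$. The new function differs from $G$ by a constant on each end at infinity.

Linear interpolation is a compactly supported exact isotopy inside $Y$, so it preserves Floer cohomology by (F1). The new complex has $4k+1$ generators of degree $0$: the minimum, and $k$ on each end.
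\end{proof}

\begin{theorem}[The Ring and Its Basis]\label{thm:main}
For $q\in\bC\setminus\bR$, the assignment $z^m\mapsto Z^m$ is a ring isomorphism
\[
\Lambda[z_1^\pm,z_2^\pm]/(f_Q)\longrightarrow HW^0(L_q,L_q).
\]
It sends $z_1^i$ to $x^i+y^0$ and $z_2^i$ to $y^i+x^0$ for every $i\in\bZ$. The unit $x^0+y^0$ and these elements with $i\ne0$ form a basis.
\end{theorem}

\begin{proof}
We first deduce \eqref{eq:three} from Proposition~\ref{prop:coeff}. Let $m=(i,0)$ with $|i|\le k$. On the two horizontal ends $m^\perp=0$, so only $x^i$ occurs, with coefficient $1$. On the vertical ends $n=0$. The only generator of index $0$ there is $y^0$, which lies on a negative end and so has coefficient $1$. Thus $Z^{(i,0)}=x^i+y^0$. In the same way, $Z^{(0,i)}=y^i+x^0$.

For $m=(1,1)$, we have $n=-1$ on the negative ends, so they do not contribute. On the positive ends $n=m^\perp=1$, and all indices are at least $1$. Thus $Z^{(1,1)}=Q(x^1+y^1)$.

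The $4k+1$ cocycles $Z^0$, $Z^{(i,0)}$, $Z^{(0,i)}$ with $0<|i|\le k$ are linearly independent, and there are no coboundaries in degree $0$. By Lemma~\ref{lem:upper}, they form a basis of $HF^0(L^0,L^k)$. Passing to the limit with Proposition~\ref{prop:mult} gives the stated basis of $HW^0(L_q,L_q)$.

The same proposition shows that $z^m\mapsto Z^m$ is a ring homomorphism. It sends $f_Q$ to
\[
(x^0+y^0)-(x^1+y^0)-(y^1+x^0)+(x^1+y^1)=0 .
\]
A monomial multiple of $f_Q$ relates the four corners of any unit square in $\bZ^2$. So modulo $f_Q$, a monomial $z^m$ with $m_1m_2\ne0$ is a combination of monomials with smaller $|m_1|+|m_2|$. The quotient ring is therefore spanned by $1$ and the powers $z_1^i$, $z_2^i$ with $i\neq0$. This spanning set maps to a basis, so the homomorphism is an isomorphism.
\end{proof}

\subsection{Evaluation on Fiber Tori}

In \cite[Section 5.4]{Cha25}, the function attached to a Floer class is found from its action on the Floer cohomology with fiber tori. We check that our isomorphism gives the same functions.

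Let $F_\rho$ be the torus over $p\in\bR^2$, with the invariant spin structure and with holonomy $\xi_j$ in the direction of decreasing $\theta_j$. It corresponds to the point $\rho=(T^{-2\pi p_1}\xi_1,T^{-2\pi p_2}\xi_2)$.

\begin{proposition}
The class $Z^m$ acts on $\varinjlim_kHF^\bullet(F_\rho,L^k)$ as multiplication by $\rho^m$.
\end{proposition}

\begin{proof}
The flow of $K_m$ preserves $F_\rho$, so its continuation element $Z_F^m$ counts the same disks for every $m$. Only their weights change. The Hamiltonian contributes $T^{-2\pi\langle m,p\rangle}$ and the holonomy contributes $\xi_1^{m_1}\xi_2^{m_2}$, as in Proposition~\ref{prop:coeff}. Hence $Z_F^m=\rho^mZ_F^0$. The time-one map $\psi_{kH}$ does not depend on $m$, so (F3) gives
\[
Z^m\cdot e=\psi_{kH}(e)\cdot Z_F^m=\rho^m\,Z^0\cdot e .\qedhere
\]
\end{proof}

\begin{remark}
Our value of $Q$ agrees with the convention $\val(\rho)=-2\pi p$, and with the value found in \cite[Section 5.4]{Cha25}. In \cite[Section 5.2]{Cha25}, the exponent of $T$ is printed with the opposite sign.
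\end{remark}

\end{document}
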